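\documentclass{amsart}

\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\rsl}{\mathfrak{sl}}
\newcommand{\psl}{\mathfrak{psl}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bAut}{\mathbf{Aut}\,}
\newcommand{\PGL}{\mathbf{PGL}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\wb}[1]{\overline{#1}}
\newcommand{\vphi}{\varphi}
\newcommand{\veps}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[Hopf coactions on simple Lie algebras]{Hopf coactions on simple Lie algebras of type A in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

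\begin{abstract}
We show that the description of group gradings on $\rsl_n(F)$ in terms of matrix algebras extends to coactions of arbitrary Hopf algebras on the simple Lie algebra $\psl_n(F)$, over any field, with exactly two exceptions: $\psl_3$ in characteristic 3 and $\psl_4$ in characteristic 2. The universal coacting Hopf algebra is commutative unless the characteristic is 2 and $n$ is even. In the latter case it is noncommutative, and we compute it for $n\geq 6$.
\end{abstract}

\maketitle

\section{Introduction}

Gradings on the Lie algebra $\rsl_n(F)$ are governed by those on the matrix algebra $R=M_n(F)$. Over an algebraically closed field of characteristic zero, a grading by a finite abelian group is either restricted from $R$ (type I) or built from a grading of $R$ and an involution (type II) \cite{BZ}. Bahturin, Kochetov and Montgomery \cite[Theorem 2]{BKM} proved the same in characteristic $p\neq 2$ not dividing $n$. The algebras $\psl_n(F)$ with $p$ an odd divisor of $n$ were treated in \cite{BK1}, and a classification up to isomorphism for $p\neq 2$ is given in \cite{BK2,EK}. Recently Kochetov and Yadav \cite{KY}, building on \cite{St}, determined the automorphism group schemes of the classical simple Lie algebras in every characteristic and classified their gradings by cyclic groups.

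A $G$-grading is a coaction of the group algebra $FG$, and the support of a grading on a simple Lie algebra generates an abelian group \cite[Lemma 2.1]{BZ}. So all these results concern coactions of \emph{commutative} Hopf algebras. Here we allow any Hopf algebra and any field. The automorphism group scheme then no longer gives the answer: $R$ itself has many coactions that do not come from group schemes \cite{Wang}.

Our main result, Theorem \ref{main}, says that all Hopf coactions on the simple Lie algebra $\psl_n(F)$ are of type I or II if and only if $(n,p)\neq(3,3),(4,2)$. It rests on two other theorems. If $p\neq 2$ or $n$ is odd, then the coefficients of any coaction commute (Theorem \ref{rigid}). This fails whenever $p=2$ and $n$ is even. For $n\geq 6$ the universal coacting Hopf algebra is then a noncommutative central extension of the coordinate algebra of $\PGL_n\rtimes\ZZ_2$ by the group algebra of $\ZZ_2$, which we write down (Theorem \ref{quantum}). The only simple algebra $\psl_n(F)$ whose universal Hopf algebra we leave undetermined is $\psl_4(F)$ in characteristic 2. For rigidity results of a similar kind, with a Hopf algebra in place of the Lie algebra, see \cite{Chi}.

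\section{Duality and the universal coaction}\label{duality}

Throughout, $F$ is a field of characteristic $p\geq 0$, $n\geq 2$, and $(n,p)\neq(2,2)$. We set $R=M_n(F)$, $\fs=\rsl_n(F)$ and $L=\psl_n(F)=\fs/(\fs\cap F1)$. A matrix and its class in $L$ are denoted by the same letter. The Lie algebra $L$ is absolutely simple, and $\beta(x,y)=\tr(xy)$ is a nondegenerate invariant form on it. We also regard $\beta$ as a linear function on $L\otimes L$, and write $\langle a\otimes b,x\otimes y\rangle=\beta(a,x)\beta(b,y)$. We identify $L\otimes L$ with $\End L$ by $(a\otimes b)(x)=\beta(b,x)a$. Then the flip $\tau$ sends an operator to its adjoint, and $(g\otimes 1)t=gt$ for $g\in\End L$.

Let $\cN$ be the set of matrices of rank one and square zero. They are all conjugate to $E_{12}$, and they span $\fs$.

By a \emph{coaction} of a Hopf algebra $H$ on $L$ we mean a right comodule structure $\rho(x)=\sum x_0\otimes x_1$ such that
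\[
\rho([x,y])=\sum[x_0,y_0]\otimes x_1y_1.
\]
For $H=FG$ this is a $G$-grading. Since $L$ is finite-dimensional, making $L$ a module algebra over a Hopf algebra $K$ amounts to giving a coaction of the finite dual $K^\circ$. Our reference for Hopf algebras is \cite{Mont}. The \emph{components} of an element of $V\otimes H$ are its images under the maps $\id\otimes f$, $f\in H^*$, and its \emph{coefficients} are its images under the maps $f\otimes\id$, $f\in V^*$. We call a coaction \emph{classical} if the coefficients of all the elements $\rho(x)$ commute with one another.

We view $\rho$ as an element $U$ of the algebra $\End L\otimes H$, which acts on $L\otimes H$ by right $H$-linear maps. It is invertible, with $U^{-1}=(\id\otimes S)U$, and
\begin{equation}\label{conj}
U(\ad x)U^{-1}=\sum\ad x_0\otimes x_1.
\end{equation}
The $H$-valued form $B(x,y)=\sum\beta(x_0,y_0)x_1y_1$ satisfies $B([x,y],z)=B(x,[y,z])$. Every invariant form on $L$ is a multiple of $\beta$, so
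\begin{equation}\label{defq}
\sum\beta(x_0,y_0)x_1y_1=\beta(x,y)q
\end{equation}
for some $q\in H$. The comodule axioms show that $q$ is group-like. If $U^t$ is obtained from $U$ by taking adjoints in the factor $\End L$, then (\ref{defq}) reads
\begin{equation}\label{transp}
U^t=qU^{-1}.
\end{equation}
Hence the subalgebra of $H$ generated by $q^{-1}$ and the coefficients of $U$ is a Hopf subalgebra.

There is a \emph{universal} Hopf algebra $\cU$ coacting on $L$: any coaction of any $H$ is obtained from that of $\cU$ by a unique Hopf algebra map $\cU\to H$. It is the Hopf envelope of the universal coacting bialgebra \cite{Man,Tam}. By the above, $\cU$ is generated as an algebra by $q^{-1}$ and the coefficients of $U$. Its largest commutative quotient $\cO$ is universal among commutative Hopf algebras, so it represents the group scheme $\bAut L$ (cf.\ \cite{AM}). Thus all coactions are classical if and only if $\cU=\cO$.

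Let $\bG=\PGL_n\rtimes\ZZ_2$ for $n\geq 3$ and $\bG=\PGL_2$ for $n=2$. It acts on $L$ by conjugations and by $x\mapsto -x^T$. The next lemma is known \cite{St,EK,KY}; we include the short argument.

\begin{lemma}\label{aut}
If $(n,p)\neq(3,3),(4,2)$, then every derivation of $L$ has the form $\ad a$ with $a\in R$, and $\bAut L=\bG$.
\end{lemma}

\begin{proof}
We may take $F$ algebraically closed. Let $D\neq 0$ be a derivation of weight $\nu\in\ZZ^n$ for the diagonal torus, so $\sum\nu_i=0$ and $\sum|\nu_i|\leq 4$. For diagonal $h\in\fs$ we have $\nu(h)D=[\ad h,D]=-\ad(Dh)$. Hence $D$ is inner unless all $\nu_i$ have the same image in $F$. A nonzero common image forces $n\leq 4$ and $p\mid n$, which is excluded. So either $\nu=0$, or $p=2$ and $\nu$ is twice the weight of some $E_{ij}$, $i\neq j$.

In the second case $D$ kills all weight spaces other than $FE_{ji}$, and $E_{ji}=[E_{jk},E_{ki}]$ gives $D=0$. If $\nu=0$, subtract $\ad a$, with $a$ diagonal, to get $DE_{i,i+1}=0$ for all $i$. Write $DE_{i+1,i}=c_iE_{i+1,i}$. Then $Dh_i=c_ih_i$ for $h_i=[E_{i,i+1},E_{i+1,i}]$. Applying $D$ to a nonzero bracket $[h_i,E_{j,j+1}]$ gives $c_i=0$. This proves the first claim.

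Now $\bG$ is a smooth closed subgroup of $\bAut L$ with the same Lie algebra, so $\bAut L$ is smooth with identity component $\PGL_n$. Any automorphism of $L$ normalizes $\PGL_n$, and after multiplication by an element of $\bG(F)$ centralizes it. It is then a scalar by Schur's lemma, hence the identity.
\end{proof}

\section{Classical coactions}\label{classical}

\begin{theorem}\label{rigid}
Suppose that $p\neq 2$ or $n$ is odd. Then every coaction of a Hopf algebra on $L=\psl_n(F)$ is classical. In other words, $\cU=\cO$.
\end{theorem}

The annihilator in $K$ of a commutative Hopf subalgebra of $K^\circ$ is a Hopf ideal with cocommutative quotient. So the theorem has the following dual form.

\begin{corollary}
If $p\neq 2$ or $n$ is odd, then any action of a Hopf algebra $K$ that makes $L$ a $K$-module algebra factors through a cocommutative Hopf quotient of $K$. \hfill$\square$
\end{corollary}

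We prepare the proof by two lemmas, which hold for all $n$ and $p$. Fix a coaction of $H$. Let $U_i$ denote $U$ acting on the $i$-th factor of a tensor power of $L$. Then $W=U_1U_2$ gives the comodule structure of $L\otimes L$, and $\tau W\tau=U_2U_1$. The coaction is classical if and only if $\Theta=U_1U_2-U_2U_1$ is zero. Explicitly,
\[
\Theta(x,y):=\Theta(x\otimes y)=\sum x_0\otimes y_0\otimes[x_1,y_1].
\]
Define $\Omega:L\otimes L\to\End L$ by $\Omega(a\otimes b)=\ad a\,\ad b$, and set $Y=\ker\Omega$.

\begin{lemma}\label{basic}
\begin{enumerate}
\item[(a)] $\Omega(Wt)=U\Omega(t)U^{-1}$ for $t\in L\otimes L$. The subspaces $Y$ and $\Omega^{-1}(\ad L)$ are subcomodules of $L\otimes L$.
\item[(b)] $\tau\Theta(x,y)=-\Theta(y,x)$. Every component $t$ of $\Theta(x,y)$ lies in $Y$ and satisfies $\beta(t)=0$.
\item[(c)] For all $x,y,z\in L$,
\begin{equation}\label{leibniz}
\Theta([x,y],z)=\sum[x_0,y_0]\otimes z_0\otimes\bigl([x_1,z_1]y_1+x_1[y_1,z_1]\bigr).
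\end{equation}
\item[(d)] Let $c\in\End(L\otimes L)$ be a component of $W^{-1}\Theta$. Then the image of $c$ lies in $Y$. If $\sum_k\Theta(y_k,z_k)=0$, then $\sum_kc(y_k,z_k)=0$ and
\begin{equation}\label{linear}
\sum_kc([y_k,x],z_k)=\sum_k(\ad y_k\otimes 1)\,c(x,z_k)\qquad\forall x\in L.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from (\ref{conj}). Part (c) and the first formula in (b) are immediate, and $\beta(t)=0$ follows from (\ref{defq}) and the symmetry of $\beta$. Applying $\rho$ to the two sides of $[x,[y,z]]=[y,[x,z]]-[[y,x],z]$, we get
\[
\sum[x_0,[y_0,z_0]]\otimes x_1y_1z_1=\sum[x_0,[y_0,z_0]]\otimes y_1x_1z_1.
\]
Thus $\Omega(\Theta(x,y))\,U=0$ in $\End L\otimes H$. Since $U$ is invertible, (b) follows.

In (d), the subcomodule $Y$ is stable under the components of $W^{-1}=(\id\otimes S)W$, which gives the first claim. Expand $\sum_k\Theta([y_k,x],z_k)$ by (\ref{leibniz}). The first terms add up to zero by hypothesis, and the second terms are $U_1(\ad y_k\otimes 1)U_1^{-1}\Theta(x,z_k)$. It remains to note that $W^{-1}U_1(\ad y_k\otimes 1)U_1^{-1}=(\ad y_k\otimes 1)W^{-1}$.
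\end{proof}

\begin{lemma}\label{kernel}
\begin{enumerate}
\item[(a)] If $p\nmid n$ and $\Omega(t)\in\ad L$, then $t+\tau t=0$.
\item[(b)] If $p\mid n$ and $t\in Y$, then there is $a\in R$ such that
\[
\langle t+\tau t,x\otimes y\rangle=\tr(a[x,y])-\beta(t)\beta(x,y)\qquad\forall x,y\in\fs.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Lift $t$ to $\sum u_k\otimes v_k\in\fs\otimes\fs$, and set $m=\sum u_kv_k$, $m'=\sum v_ku_k$. Under the bijection $R\otimes R\to\End R$ that sends $u\otimes v$ to $z\mapsto uzv$, the operator $\sum\ad u_k\ad v_k$ corresponds to
\[
\theta=m\otimes 1+1\otimes m'-t-\tau t.
\]
In case (a), this operator agrees with some $\ad w$ on $R=\fs\oplus F1$, so $\theta=w\otimes 1-1\otimes w$. Projecting to $\fs\otimes\fs$ gives the result.

In case (b), the operator maps $\fs$ into $F1$, so it has the form $z\mapsto\tr(z)a+\tr(bz)1$ with $a,b\in R$. This means that
\[
\theta=\sum_{i,j}(aE_{ij}+E_{ij}b)\otimes E_{ji}.
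\]
Applying $\id\otimes\tr$ to both expressions for $\theta$, we find $a+b=\beta(t)1$. Pairing both with $x\otimes y$, we find $-\langle t+\tau t,x\otimes y\rangle=\tr(ayx)+\tr(bxy)$. Now eliminate $b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
We may assume that $F$ is algebraically closed. We will use that, for $n\geq 3$, the Lie algebra $L$ is generated by
\begin{equation}\label{gens}
E_{1k},\quad E_{k1},\quad E_{2k},\quad E_{k2}\qquad(3\leq k\leq n).
\end{equation}

\emph{Case $p\neq 2$.} Every component $t$ of $\Theta(x,y)$ is skew-symmetric. For $p\nmid n$ this is Lemma \ref{kernel}(a). For $p\mid n$ we have $\beta(t)=0$, so the formula in Lemma \ref{kernel}(b) equates a symmetric form with a skew-symmetric one, and both vanish. If $n=2$, we are done: $\Omega(a\otimes b-b\otimes a)=\ad[a,b]$ shows that $\Omega$ is injective on skew-symmetric tensors.

Let $n\geq 3$. By Lemma \ref{basic}(b), $\Theta(x,y)=\Theta(y,x)$. Therefore the first summand in (\ref{leibniz}) is symmetric in $x,z$, and the second is symmetric in $y,z$. Alternating over $x,y,z$ and dividing by 2, we obtain
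\[
\Theta([x,y],z)+\Theta([y,z],x)+\Theta([z,x],y)=0.
\]
So $\Theta$ is a commutative 2-cocycle in the sense of \cite{DZ}. Put $h=E_{11}-E_{22}$. The triples $(E_{12},E_{23},h)$ and $(E_{12},E_{21},E_{13})$ give
\[
\Theta(E_{13},h)+3\Theta(E_{12},E_{23})=0,\qquad \Theta(E_{13},h)+\Theta(E_{12},E_{23})=0.
\]
Hence $\Theta$ vanishes on $(E_{12},E_{23})$ and, by the same argument, on all conjugate pairs.

By (\ref{leibniz}), $M=\{x\in L\mid\Theta(x,E_{12})=0\}$ is a subalgebra. For $k\geq 3$ and $\lambda\in F$, conjugation by $1+\lambda E_{k2}$ fixes $E_{12}$ and sends $E_{2k}$ to $E_{2k}+\lambda(E_{kk}-E_{22})-\lambda^2E_{k2}$. All these elements lie in $M$, so $E_{2k},E_{k2}\in M$. Conjugating $E_{k1}$ by $1+\lambda E_{1k}$, we get $E_{k1},E_{1k}\in M$ in the same way. Thus $M=L$. This applies to any element of $\cN$ in place of $E_{12}$, so $\Theta=0$.

\emph{Case $p=2$, $n$ odd.} The symmetric tensors are spanned by the $x\otimes x$, and $\Omega(x\otimes x)=\ad(x^2)$ with $x^2\in\fs$. By Lemma \ref{kernel}(a), they form the subcomodule $\Omega^{-1}(\ad L)$, which contains $Y$. Hence $\Theta=W-\tau W\tau$ vanishes on symmetric tensors.

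Let $c$ be a component of $W^{-1}\Theta$. By Lemma \ref{basic}(d), the operators $c(x,z)=c(z,x)$ are self-adjoint and
\begin{equation}\label{odd}
c([z,x],z)=(\ad z)\,c(x,z).
\end{equation}
Write $y\cdot t=[\ad y,t]$. Since $\ad z$ is also self-adjoint, (\ref{odd}) implies $z\cdot c(x,z)=0$. Linearizing, $y\cdot c(x,z)=z\cdot c(x,y)$. If $z\in\cN$, then $z\cdot(z\cdot t)=0$ for all $t$, and so
\[
[z,y]\cdot c(x,z)=z\cdot(y\cdot c(x,z))=z\cdot(z\cdot c(x,y))=0.
\]
Thus $c(E_{21},E_{12})$ is annihilated by $[E_{12},L]$ and, by symmetry, by $[E_{21},L]$. These two subspaces together contain the generators (\ref{gens}), so $c(E_{21},E_{12})$ is a scalar operator.

Any pair $(x,z)\in\cN\times\cN$ with $\beta(x,z)\neq 0$ is conjugate, up to scalars, to $(E_{21},E_{12})$. Such pairs are dense in the irreducible variety $\cN\times\cN$. It follows that $c(x,z)$ is a scalar operator for all $x,z\in L$. But $\ad z$ is not scalar for $z\neq 0$, so (\ref{odd}) forces $c=0$. Hence $\Theta=0$.
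\end{proof}

\section{Nonclassical coactions in characteristic 2}\label{two}

In this section $p=2$ and $n\geq 4$ is even. The operators $\ad a$, $a\in R$, are self-adjoint on $L$. From $\sum_{i,j}\tr(E_{ji}w)E_{ij}=w$ we see that, as an operator on $L\otimes L$,
\[
\Omega=\sum_{i,j}\ad E_{ij}\otimes\ad E_{ji}.
\]
In particular, $\Omega$ is self-adjoint and commutes with $\tau$, and for distinct $i,j,k,l$,
\begin{equation}\label{swap}
\Omega(E_{ij}\otimes E_{kl})=E_{kj}\otimes E_{il}+E_{il}\otimes E_{kj}.
\end{equation}

We start by constructing a nonclassical coaction. Consider the following variant of the standard $r$-matrix:
\[
\sum_ka_k\otimes b_k=\sum_{i<j}(E_{ij}\otimes E_{ji}+E_{ii}\otimes E_{jj}).
\]
The sum of this tensor and its flip is $\sum_{i,j}E_{ij}\otimes E_{ji}+1\otimes 1$. So $r=\sum\ad a_k\otimes\ad b_k$ satisfies $r+\tau r\tau=\Omega$. Define operators on $R$ by
\[
X(x)=\sum a_k[b_k,x],\qquad X'(x)=\sum b_k[a_k,x].
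\]
Then $X(1)=0$ and
\begin{equation}\label{trace}
X(x)+X'(x)=\tr(x)1,\qquad\tr X(x)=(n+1)\tr x=\tr x.
\end{equation}
The Leibniz rule gives
\begin{equation}\label{product}
\begin{split}
X(xy)&=X(x)y+xX(y)+\textstyle\sum[a_k,x][b_k,y],\\
X'(yx)&=X'(y)x+yX'(x)+\textstyle\sum[b_k,y][a_k,x].
\end{split}
\end{equation}
By (\ref{trace}), $X$ induces an operator on $L$. Adding the two equations, we obtain in $L$
\begin{equation}\label{bracket}
X[x,y]=[Xx,y]+[x,Xy]+\sum[[a_k,x],[b_k,y]].
\end{equation}

Let $K$ be the free algebra on primitive elements $\alpha_k,\alpha'_k$ and one more element $\xi$, with
\[
\Delta\xi=\xi\otimes 1+1\otimes\xi+\sum\alpha_k\otimes\alpha'_k.
\]
This is a connected graded bialgebra, hence a Hopf algebra. Let $\alpha_k,\alpha'_k,\xi$ act as $\ad a_k,\ad b_k,X$. By (\ref{bracket}), $L$ becomes a $K$-module algebra. For the corresponding coaction of $K^\circ$, the value of $\Theta$ at $\xi$ is $r+\tau r\tau=\Omega$, which is nonzero by (\ref{swap}). So \emph{this coaction is not classical}. Lemma \ref{basic}(b), applied to it, also shows that
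\[
\Omega^2=0.
\]

For $n\geq 6$, this example accounts for all the noncommutativity. We denote the quotient map $\cU\to\cO=F[\bG]$ by a bar. For $a\in R$, let $\partial_a$ be the corresponding left-invariant derivation of $\cO$, so that $\partial_a\wb{U}=\wb{U}\ad a$.

\begin{theorem}\label{quantum}
Let $p=2$ and let $n\geq 6$ be even. The group-like element $q\in\cU$ is central and has order 2. With $\eta=1+q$, we have
\begin{equation}\label{RTT}
U_2U_1=U_1U_2(1+\eta\Omega).
\end{equation}
Moreover, $\cU$ can be identified with $\cO\otimes F[\eta]/(\eta^2)$ in such a way that, writing $\circ$ for the commutative product of the latter algebra, the product of $\cU$ and the universal coaction are
\begin{equation}\label{model}
fg=f\circ g+\eta\sum_k(\partial_{a_k}\wb{f})(\partial_{b_k}\wb{g}),\qquad U=\wb{U}(1+\eta X).
\end{equation}
\end{theorem}

Since $q^{-1}=q$, the coefficients of $U$ generate $\cU$, so (\ref{model}) determines the coproduct as well. Relation (\ref{RTT}) passes to every coaction and yields:

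\begin{corollary}\label{form}
Let $p=2$ and let $n\geq 6$ be even. A coaction of $H$ on $L$ is classical if and only if it preserves the trace form, that is, $q=1$ in $H$. This is automatic if $H$ has no group-like element of order 2. \hfill$\square$
\end{corollary}

We will need the vanishing of self-extensions for Frobenius kernels \cite{And}, \cite[II.12.9]{Jan}, in the following special case.

\begin{theorem*}[Andersen]
Let $n\geq 3$ and let $V$ be a simple restricted module for $\rsl_n$ over an algebraically closed field of positive characteristic. Then every extension of $V$ by $V$ in the category of restricted modules splits.
\end{theorem*}

Splitting can be tested after extending the field, so this applies to $V=L$ over our field $F$.

From now on $n\geq 6$. Let $I$ be the image of $\Omega$. Then $I=Y^\perp$ and $I\subset Y$. Write $y\wedge z=y\otimes z+z\otimes y$. Call a finite family of pairs $(y_k,z_k)$ in $\fs$ \emph{null} if $\sum[y_k,z_k]=0$ in $\fs$ and $\sum\tr(y_kz_k)=0$. By Lemma \ref{kernel}(b),
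\begin{equation}\label{null}
\sum y_k\wedge z_k\in Y^\perp=I\quad\mbox{for every null family.}
\end{equation}
In particular, this applies to a single pair of matrices supported on disjoint sets of indices.

\begin{lemma}\label{central}
For any coaction, $q$ commutes with the coefficients of $U$, and $\Theta(I)=0$.
\end{lemma}

\begin{proof}
Put $Q=UqU^{-1}\in\End L\otimes H$. By (\ref{transp}), for $t\in L\otimes L=\End L$ we have
\begin{equation}\label{Wt}
Wt=UtU^t=Q\,UtU^{-1}.
\end{equation}
Take $t=\Omega(s)$, which lies in the subcomodule $Y$. By Lemma \ref{basic}(a), $Q\,\Omega(Ws)\in Y\otimes H$. Since $W$ is a right $H$-linear bijection of $L\otimes L\otimes H$, it follows that $gI\subset Y=I^\perp$ for every component $g$ of $Q$.

Let $i\neq j$, and let $x,x'\in\fs$ be supported away from $\{i,j\}$. By (\ref{null}),
\[
0=\langle g(x\wedge E_{ij}),x'\wedge E_{ji}\rangle=\beta(gx,x')+\lambda_{ij}\beta(x,x'),
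\]
where $\lambda_{ij}=\beta(gE_{ij},E_{ji})$. In particular, $\lambda_{kl}=\lambda_{ij}$ for disjoint pairs of indices, so all $\lambda_{ij}$ are equal. Now $L$ is spanned by matrices supported on two indices, and any two of these avoid some pair $\{i,j\}$ because $n\geq 6$. Hence $g$ is scalar, and $Q\in H$.

By its definition, $Q$ commutes with $U(\ad x)U^{-1}$. By (\ref{conj}), it then commutes with all coefficients of $U$. So $Uq=QU=UQ$, and $Q=q$. Finally, for $t=\ad x\ad y$ we have $\tau t=\ad y\ad x$, and (\ref{Wt}) gives
\[
\Theta t=Wt-\tau W\tau t=q\sum\ad x_0\ad y_0\otimes[x_1,y_1].
\]
This is zero by Lemma \ref{basic}(b).
\end{proof}

The next three lemmas solve the linear equations (\ref{linear}). Let $C$ be the subalgebra of $\fs$ generated by the $E_{ij}$ with $i\neq j$, $i\neq 2$, $j\neq 1$. It is perfect, and $uE_{12}=E_{12}u=0$ for $u\in C$. As before, $y\cdot t=[\ad y,t]$ for $t\in\End L$.

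\begin{lemma}\label{local}
Let $\delta:\fs\to\End L$ be a linear map. Suppose $C\cdot\delta(E_{12})=0$, and that the same holds for every conjugate of the pair $(C,E_{12})$. Then $\delta(z)=\lambda\ad z+\mu(z)\id$ for some $\lambda\in F$ and $\mu\in\fs^*$.
\end{lemma}

\begin{proof}
The $C$-module $L$ is generated by $E_{21}$. Indeed, for $j\geq 3$ we have $[E_{1j},E_{21}]=E_{2j}$ and $[E_{j2},E_{21}]=E_{j1}$, and further brackets with $E_{1k}$, $E_{k2}$ and $E_{12}$ give the rest. A $C$-endomorphism of $L$ sends $E_{21}$ to an element annihilated by all $E_{ij}$ with distinct $i,j\geq 3$, that is, to a combination of $E_{21}$, $E_{11}+E_{22}$ and $E_{12}$. So the $C$-endomorphisms are spanned by $\id$, $\ad E_{12}$ and $E_{12}\otimes E_{12}$. Thus
\[
\delta(z)=\mu_z\id+\lambda_z\ad z+\kappa_z\,z\otimes z\qquad\forall z\in\cN.
\]
Suppose $z,z'\in\cN$ are linearly independent and have the same image or the same kernel. Then all their nonzero combinations lie in $\cN$. The operators $\id$, $\ad z$, $\ad z'$, $z\otimes z$, $z'\otimes z'$, $z\wedge z'$ are linearly independent, since a nontrivial combination of the first three has rank greater than 2. Hence $\delta(z+z')=\delta(z)+\delta(z')$ gives $\kappa_z=0$ and $\lambda_z=\lambda_{z'}$. Any two elements of $\cN$ are joined by a chain of such pairs, and $\cN$ spans $\fs$.
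\end{proof}

\begin{lemma}\label{cocycle}
Let $f:\fs\to\End L$ be a linear map such that $\sum(y_k\cdot f(z_k)+z_k\cdot f(y_k))=0$ for every null family. Then there are $m\in\End L$, $\lambda\in F$ and $\mu\in\fs^*$ such that
\[
f(z)=z\cdot m+\lambda\ad z+\mu(z)\id.
\]
\end{lemma}

\begin{proof}
By hypothesis, the coboundary $df(y,z)=y\cdot f(z)+z\cdot f(y)+f([y,z])$ has the form
\[
df(y,z)=\delta([y,z])+\tr(yz)m_0
\]
for a linear map $\delta:\fs\to\End L$ and some $m_0\in\End L$. The identity $d(df)=0$ reads
\begin{equation}\label{dd}
\sum_{\mathrm{cyclic}}\bigl(x\cdot\delta([y,z])+\tr(yz)\,x\cdot m_0\bigr)=\tr([x,y]z)m_0.
\end{equation}
Let $x=E_{ij}$ be one of the generators of $C$, choose $k\notin\{1,2,i,j\}$, and put $y=E_{1k}$, $z=E_{k2}$. Then (\ref{dd}) becomes $x\cdot\delta(E_{12})=0$. The same holds for any conjugate system of matrix units, so $\delta=\lambda\ad+\mu\,\id$ by Lemma \ref{local}. Now the terms with $\delta$ in (\ref{dd}) cancel by the Jacobi identity, and the triple $(E_{12},E_{23},E_{31})$ gives $m_0=0$. Since $d\delta(y,z)=\delta([y,z])$, the map $f_1=f+\delta$ is a 1-cocycle.

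This cocycle defines an extension of the $\fs$-module $L$ by itself. The central element $z^2-z^{[2]}$ of the enveloping algebra acts on the extension through the operator $s(z)=z\cdot f_1(z)+f_1(z^{[2]})$, where $z^{[2]}$ is the matrix square. So $s(z)$ is a scalar operator, and it depends semilinearly on $z$. For $z=E_{12}$ we have $s(z)E_{34}=[z,f_1(z)E_{34}]$, whereas $E_{34}\notin[z,L]$. Hence $s$ vanishes on $E_{12}$, likewise on all of $\cN$, and therefore on $\fs$. Thus the extension is restricted. By Andersen's theorem it splits, which means that $f_1(z)=z\cdot m$ for some $m$.
\end{proof}

\begin{lemma}\label{casimir}
For any coaction, every component $c$ of $W^{-1}\Theta$ is a multiple of $\Omega$.
\end{lemma}

\begin{proof}
Fix $v\in L$ and define $f:L\to\End L$ by $f(z)x=c(x,z)v$. By (\ref{null}) and Lemmas \ref{central} and \ref{basic}(d), for every null family we have
\begin{equation}\label{twoeq}
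\sum\bigl(y_k\cdot f(z_k)+z_k\cdot f(y_k)\bigr)=0,\qquad\sum\bigl(f(z_k)y_k+f(y_k)z_k\bigr)=0.
\end{equation}
By the first equation, $f$ has the form given in Lemma \ref{cocycle}. The second becomes
\begin{equation}\label{meq}
\sum\bigl([z_k,my_k]+[y_k,mz_k]+\mu(z_k)y_k+\mu(y_k)z_k\bigr)=0.
\end{equation}
Apply this to the single pair $(E_{ij},E_{12})$ with distinct $i,j\geq 3$, and take the $(i,j)$ entry. We get $u_{ii}+u_{jj}=\mu(E_{12})$, where $u$ is a matrix representing $mE_{12}$. Summing over $(i,j)=(3,4),(4,5),(5,3)$ gives $\mu(E_{12})=0$. The same holds on all of $\cN$, so $\mu=0$.

Now (\ref{meq}) says that $z\mapsto\ad(mz)$ also satisfies the hypothesis of Lemma \ref{cocycle}. Hence $z\mapsto\ad(mz+\lambda'z)+\mu'(z)\id$ is a 1-cocycle for suitable $\lambda'$ and $\mu'$. Since $\id\notin\ad L$, the operator $D=m+\lambda'\id$ is a derivation of $L$. Then $z\cdot m=\ad(Dz)$. Restoring the dependence on $v$, we have shown that
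\[
c(x,z)v=[g_vz,x],\qquad g_v=D_v+\lambda_v\id,
\]
where $D_v$ is a derivation and $\lambda_v\in F$. The operator $g_v$ depends linearly on $v$, and it is self-adjoint by Lemma \ref{aut}.

Let $v=E_{12}$ and $u\in C$. Then $u\wedge v\in I$ is orthogonal to $c(x,z)\in Y$. This means $\beta([g_vz,x],u)=\beta([g_uz,x],v)$ for all $x,z$, or $(\ad u)g_v=(\ad v)g_u$. Taking adjoints, $g_v\ad u=g_u\ad v$. Since $\ad v$ kills $C$, the operator $g_v$ kills $[C,C]=C$. So the derivation $D_v$ acts on the nonzero perfect algebra $C$ as the scalar $\lambda_v$, which forces $\lambda_v=0$. Thus $g_v$ is a derivation that kills $C$, and $C\cdot g_v=0$.

This argument applies to all conjugates of $(C,E_{12})$. By Lemma \ref{local}, $g_v=\kappa\ad v+\mu''(v)\id$ for all $v$. Here $\mu''=0$, because for $v\in\cN$ both $g_v$ and $\ad v$ kill a conjugate of $C$. Therefore $c(x,z)v=\kappa[x,[z,v]]$, that is, $c=\kappa\Omega$.
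\end{proof}

\begin{proof}[Proof of Theorem \ref{quantum}]
By Lemma \ref{casimir}, relation (\ref{RTT}) holds for a unique element $\eta\in\cU$, which lies in the commutator ideal. We have $\eta\neq 0$ because a nonclassical coaction exists. The equality $\eta=1+q$ will be obtained in Step 3.

\emph{Step 1: $q$ and $\eta$ are central.} For $q$ this is Lemma \ref{central}. Rewrite (\ref{RTT}) as
\begin{equation}\label{RTT2}
U_1^{-1}U_2U_1=U_2(1+\eta\Omega).
\end{equation}
Inverting both sides and using $\Omega^2=0$, we get $U_1^{-1}U_2^{-1}U_1=U_2^{-1}+\Omega\,\eta U_2^{-1}$. On the other hand, take adjoints in the second factor of (\ref{RTT2}), use (\ref{transp}) and cancel $q$. This gives $U_1^{-1}U_2^{-1}U_1=U_2^{-1}+\Omega\,U_2^{-1}\eta$. Since $\Omega(1\otimes g)=0$ implies $g=0$, we conclude that $\eta$ commutes with $U^{-1}$. Hence it commutes with $U$ and is central. It follows that $\eta\cU$ is the commutator ideal, so $\cU/\eta\cU=\cO$.

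\emph{Step 2: $\eta^2=0$.} Put $P_{ij}=1+\eta\Omega_{ij}$, where $\Omega_{ij}$ acts on the factors $i,j$ of $L^{\otimes 3}$. By (\ref{RTT2}),
\[
(U_1U_2)^{-1}U_3(U_1U_2)=U_3P_{23}P_{13},\qquad(U_2U_1)^{-1}U_3(U_2U_1)=U_3P_{13}P_{23}.
\]
Since $U_2U_1=U_1U_2P_{12}$, we obtain the Yang--Baxter equation $P_{12}P_{13}P_{23}=P_{23}P_{13}P_{12}$. As $\Omega_{12}$ commutes with $\Omega_{13}+\Omega_{23}$, it reduces to
\[
\eta^2[\Omega_{13},\Omega_{23}]+\eta^3(\Omega_{12}\Omega_{13}\Omega_{23}+\Omega_{23}\Omega_{13}\Omega_{12})=0.
\]
Let $S_3\times S_3$ permute the row indices and the column indices of $E_{14}\otimes E_{25}\otimes E_{36}$. The resulting 36 tensors span a regular representation. By (\ref{swap}), $\Omega_{ij}$ acts on it as $((ij),1)+(1,(ij))$. So the coefficient of $\eta^2$ acts as a sum of four distinct group elements of even total parity, while the coefficient of $\eta^3$ involves only elements of odd total parity. Hence $\eta^2=0$.

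\emph{Step 3: untwisting.} We now undo a first-order twist. Define a new product on $\cU$ by
\[
f\circ g=fg+\eta\sum(\partial_{a_k}\wb{f})(\partial_{b_k}\wb{g}).
\]
This makes sense because $\eta^2=0$. It is associative because a product of two derivations is a Hochschild 2-cocycle. Multiplication by $\eta$ is the same for both products. By (\ref{RTT}),
\[
U_2\circ U_1=U_2U_1(1+\eta\,\tau r\tau)=U_1U_2(1+\eta r)=U_1\circ U_2.
\]
Since $\bG$ preserves $\beta$, we have $\wb{q}=1$, so the coefficients of $\wb{U}$ generate $\cO$. Hence $\eta$ and the coefficients of $U$ generate $(\cU,\circ)$, and this algebra is commutative.

Set $U'=U(1+\eta X)$. Then
\begin{equation}\label{untwist}
U'_1\circ U'_2=U_1U_2\bigl(1+\eta(r+X\otimes 1+1\otimes X)\bigr).
\end{equation}
Composing (\ref{untwist}) with the bracket and using (\ref{bracket}), we see that $U'$ is an endomorphism of the Lie algebra $L\otimes(\cU,\circ)$. It is invertible modulo $\eta$, hence invertible. By Lemma \ref{aut}, $U'$ is a point of $\bG$ with values in $(\cU,\circ)$. In particular, it preserves $\beta$. By (\ref{product}) and (\ref{trace}),
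\[
\beta\bigl((r+X\otimes 1+1\otimes X)(x\otimes y)\bigr)=\tr X(xy)=\beta(x,y).
\]
So composing (\ref{untwist}) with $\beta$ gives $1=q(1+\eta)$. Thus $q=1+\eta$, and $q$ has order 2.

\emph{Step 4: the structure of $\cU$.} The Hopf ideal $\eta\cU$ has square zero, so it is a right Hopf module over $\cO$. The element $\eta=1+q$ is a nonzero coinvariant. By the fundamental theorem of Hopf modules \cite[1.9.4]{Mont}, it generates a free $\cO$-module, so $\eta\cU\cong\cO$. The point $U'$ is an algebra homomorphism $\cO\to(\cU,\circ)$ that sends $\wb{U}$ to $U'$ and splits the quotient map. This identifies $(\cU,\circ)$ with $\cO\otimes F[\eta]/(\eta^2)$, and (\ref{model}) follows.
\end{proof}

\section{Coactions on $\psl_n(F)$}

Let $A=R\times R^{\mathrm{op}}$, and let $\iota:\fs\to A$ be the Lie embedding $x\mapsto(x,-x)$. The two types of gradings have the following counterparts for a Hopf algebra $H$ coacting on $L$:
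\begin{enumerate}
\item[I\;:] the coaction is induced by an $H$-comodule algebra structure on $R$ for which $\fs$ and $\fs\cap F1$ are subcomodules;
\item[II\;:] the coaction is induced by an $H$-comodule algebra structure on $A$ for which $\iota(\fs)$ and $\iota(\fs\cap F1)$ are subcomodules, while the two simple factors of $A$ are not both subcomodules.
\end{enumerate}
If both factors of $A$ are subcomodules, then projecting to $R$ shows that the induced coaction is of type I.

\begin{theorem}\label{main}
Let $F$ be any field, of characteristic $p\geq 0$, and let $L=\psl_n(F)$ with $n\geq 2$ and $(n,p)\neq(2,2)$.
\begin{enumerate}
\item[(a)] All coactions of all Hopf algebras on $L$ are of type I or II if and only if $(n,p)\neq(3,3),(4,2)$.
\item[(b)] All coactions of all Hopf algebras on $L$ are classical if and only if $p\neq 2$ or $n$ is odd.
\end{enumerate}
\end{theorem}

\begin{proof}
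Part (b) follows from Theorem \ref{rigid} and the example at the beginning of Section \ref{two}.

For (a), assume first that $(n,p)\neq(3,3),(4,2)$. It suffices to lift the universal coaction to $A$. The group scheme $\bG$ acts on the algebra $A$: an element $g$ of $\PGL_n$ by $(x,y)\mapsto(gxg^{-1},gyg^{-1})$, and the generator of $\ZZ_2$ by $(x,y)\mapsto(y^T,x^T)$. This gives a comodule algebra structure $\wb{V}\in\End A\otimes\cO$ that induces $\wb{U}$ on $L$. If $p\neq 2$ or $n$ is odd, then $\cU=\cO$ and we are done.

Let $p=2$ and let $n\geq 6$ be even. Define $X_A(x,y)=(Xx,X'y)$. Let $r_A=\sum\ad a_k\otimes\ad b_k$ act on $A\otimes A$, where $\ad a$ sends $(x,y)$ to $([a,x],[a,y])$. If $\pi:A\otimes A\to A$ is the multiplication, then (\ref{product}) says that
\[
X_A\pi=\pi(r_A+X_A\otimes 1+1\otimes X_A).
\]
By (\ref{trace}), $X_A\iota(x)=\iota(Xx)$ for $x\in\fs$. The point $U'$ of $\bG$ from the proof of Theorem \ref{quantum} acts on $A\otimes(\cU,\circ)$ by an automorphism $V'$, which reduces to $\wb{V}$ modulo $\eta$. Put $V=V'(1+\eta X_A)$. Since $\partial_a\wb{V}=\wb{V}\ad a$, for the original product of $\cU$ we have
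\[
\pi V_1V_2=\pi(V'_1\circ V'_2)\bigl(1+\eta(r_A+X_A\otimes 1+1\otimes X_A)\bigr)=V'(1+\eta X_A)\pi=V\pi.
\]
So $V:A\to A\otimes\cU$ is a unital algebra homomorphism. It preserves $\iota(\fs)$ and induces $U'(1+\eta X)=U$ on $L$. It satisfies the counit axiom because $\wb{V}$ does and $\veps(\eta)=0$.

It remains to check coassociativity. Let $B=\cU\otimes\cU$, and let $\fm$ be the ideal generated by the central elements $\eta\otimes 1$ and $1\otimes\eta$, so $\fm^3=0$. The homomorphisms $\vphi=(V\otimes\id)V$ and $\vphi'=(\id\otimes\Delta)V$ from $A$ to $A\otimes B$ induce the same map on $L$. They also agree modulo $\fm$, where they define an automorphism $\vphi_0$ of $A\otimes\cO\otimes\cO$.

Suppose they agree modulo $\fm^k$, $k\geq 1$. The left and right actions of $\cO\otimes\cO$ on $\fm^k/\fm^{k+1}$ coincide, so $\vphi_0^{-1}(\vphi-\vphi')$ defines a derivation $A\to A\otimes\fm^k/\fm^{k+1}$. Each of its components is a derivation of $A$ that maps $\iota(\fs)$ into $F1$. Such a derivation has the form $(x,y)\mapsto([a,x],[a',y])$, where $[a,\fs]$ and $[a',\fs]$ consist of scalars. Then $a$ and $a'$ commute with $[\fs,\fs]=\fs$, so the derivation is zero. By induction, $\vphi=\vphi'$. Thus $V$ is the required lift.

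Finally, let $(n,p)=(3,3)$ or $(4,2)$. Then $\bAut L$ has dimension 14, respectively 21 (see \cite{St,EK,CE}), which exceeds $n^2-1$. So $L$ has a derivation $D$ that is not of the form $\ad a$ with $a\in R$. It defines an action of $F[t]$, with $t$ primitive, and hence a coaction of $F[t]^\circ$. If this coaction were induced from $R$ or $A$, then evaluation at $t$ would show that $D$ is induced by a derivation of that algebra. All such derivations are inner, a contradiction.
\end{proof}

To recover the description of gradings in \cite{BKM}, let $F$ be algebraically closed, $p\neq 2$, $p\nmid n$, and $H=FG$ with $G$ finite abelian. The map $\cU=F[\bG]\to FG$ is a morphism from the Cartier dual of $G$ to $\bG$. Its composite with the projection to $\ZZ_2$ is given by an element $h\in G$ with $h^2=1$. If $h=1$, the grading is restricted from $R$. Otherwise the factor-grading by $G/\langle h\rangle$ is restricted from $R$, and a character $\chi$ of $G$ with $\chi(h)=-1$ acts as the negative of an antiautomorphism of $R$. These are the data from which the formula for type II in terms of an involution is derived in \cite[Section 4]{BKM}.

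\end{document}
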